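\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\one}{\mathbf{1}}

\title{Short Proofs for Optimal Decision Trees\\ and Adaptive TSP Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta, Nagarajan and Ravi gave an $O(\log m)$-approximation for the optimal decision tree problem with $m$ diseases, arbitrary test costs, arbitrary probabilities and multiway tests. We prove this theorem in about a page, from first principles. The proof charges the greedy algorithm the highest price per unit of progress that it ever pays, and bounds this price by looking at the first time it crosses a threshold. The resulting ratio is $8\ln m$, and a small change to the greedy rule lowers it to $4\log_2 m$. With tours in place of tests, the same argument recovers the $O(\log^2 n\log m)$-approximations for the adaptive traveling salesman and repairman problems.
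\end{abstract}

\section{Introduction}

We study two problems in which information is bought one piece at a time.
\begin{itemize}
\item \emph{Optimal decision tree.} A patient has one of $m$ diseases, drawn from a known distribution. Each test has a cost, and its outcome is determined by the disease. We must identify the disease at the least expected cost.
\item \emph{Adaptive TSP.} One of $m$ known subsets of an $n$-point metric is drawn at random and has to be served. Whether a point belongs to the subset is discovered only on arriving there. We must serve the subset with the least expected travel.
\end{itemize}

The first problem is NP-hard~\cite{HR76}, and it is NP-hard to approximate within $o(\log m)$~\cite{CPRAM11}. Gupta, Nagarajan and Ravi~\cite{GNR17} matched this bound for arbitrary costs and probabilities, and gave a polylogarithmic approximation for the second problem. Their proof passes through a partial-latency version of group Steiner tree and a bicriteria algorithm for it. Simpler proofs for decision trees followed~\cite{CLS17,NKN20,ZN25}. The simplest that we know for the general problem is by Zhuo and Nagarajan~\cite{ZN25}, who show that a natural greedy rule has ratio $8(1+\ln m)$.

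\subsection{Our Results and Techniques}

We give a shorter proof of the main theorem of~\cite{GNR17}. Throughout, $m,n\ge2$, and all algorithms are deterministic and run in polynomial time.

\begin{theorem}\label{thm:odt}
The optimal decision tree problem, with arbitrary costs, arbitrary probabilities and any number of outcomes per test, has an $8\ln m$-approximation algorithm.
\end{theorem}

The proof uses no outside result. A variant of it gives the ratio $4\log_2 m<5.78\ln m$, which is smaller than any we know of for the general problem. The two routing theorems of~\cite{GNR17} follow from the same argument.

\begin{theorem}\label{thm:tsp}
Adaptive TSP has an $O(\log^2 n\log m)$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:trp}
The adaptive traveling repairman problem has an $O(\log^2 n\log m)$-approximation algorithm.
\end{theorem}

The algorithm for Theorem~\ref{thm:odt} is the one in~\cite{ZN25}. Call the fraction of the remaining candidates that a test eliminates its \emph{progress}, and call its cost per unit of expected progress its \emph{price}. The algorithm always performs a test of lowest price. The analysis has three steps.
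\begin{enumerate}
\item A run makes at most $\ln m$ progress in all. So the expected cost is at most $\ln m$ times the expected \emph{highest} price of the run.
\item The price is always at most four times the median cost of the optimal tree, conditioned on what the algorithm has seen.
\item The highest such median in a run has expectation at most twice the optimum.
\end{enumerate}

The simplification comes from passing to the highest price. The proof in~\cite{ZN25} aligns all runs on a common time axis and compares the greedy tree at each time with the optimal tree at a rescaled time. It bounds a score from below at each time, separately for two kinds of active states, and bounds the tail integrals of the score from above. It then exchanges a double integral and tunes the rescaling to solve for the greedy cost. We never keep track of the time spent by the algorithm, and Lemma~\ref{lem:price} replaces this accounting. The lower bound on progress becomes a union bound with no cases. Lemma~\ref{lem:price} also applies unchanged to tours, so the routing results need none of the latency, orienteering or bicriteria subroutines of~\cite{GNR17}.

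\medskip
\noindent{\bf Paper Outline:} Section~\ref{sec:prelim} defines the problems. Sections~\ref{sec:price} and~\ref{subsec:greedy} together are the whole proof of Theorem~\ref{thm:odt}, and Section~\ref{subsec:const} improves its constant. Sections~\ref{sec:tsp} and~\ref{sec:trp} prove Theorems~\ref{thm:tsp} and~\ref{thm:trp}. These two use a known group Steiner subroutine, which Appendix~\ref{app:gst} derives from tree embeddings.

\subsection{Other Related Work}

Before~\cite{GNR17}, logarithmic ratios were known when the costs or the probabilities are uniform or polynomially bounded~\cite{KPB99,Das04,GB09,AH12}. For uniform probabilities, Szyfelbein~\cite{Szy26} recently gave a simple algorithm, based on budgeted maximum coverage, that approximates the average and worst-case costs at once. His average-case ratio is $7.3\log_2 m$.

Several of our ingredients are borrowed. The greedy rule was analyzed for unit costs in~\cite{EKM21}, and the time-based analysis of~\cite{ZN25} builds on~\cite{ACN22}. Following majority outcomes down the optimal tree is a device used in~\cite{GNR17,ZN25}. The path of heavy nodes in Claim~\ref{cl:path} appears in~\cite{Szy26}, and Step~2 above is a form of the lower bound on the score in~\cite{ZN25}. Prices go back to greedy set cover~\cite{Chv79}. Comparing a price with a median is the idea behind the histogram proof for min-sum set cover~\cite{FLT04}. Step~3 is the classical first-crossing proof of the martingale maximal inequality~\cite{Doo53}. Viewing a test as covering pairs of diseases is from~\cite{AH12}, and adaptive routing by greedily chosen paths is from~\cite{NKN20}. Our contribution is to combine these through the highest price.

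\section{Preliminaries}\label{sec:prelim}

In every problem, a realized \emph{scenario} (or disease) $i^*\in[m]=\{1,\dots,m\}$ is drawn with probabilities $p_1,\dots,p_m\ge0$. We write $p(M)=\sum_{i\in M}p_i$, and $\opt$ for the optimal value. A \emph{decision tree} has a test at each internal node, and its branches correspond to outcomes. Each scenario follows one path from the root to a leaf.

\begin{definition}[Optimal Decision Tree]
Each test $j$ has a cost $c_j\ge0$ and a known outcome for each disease. Any two diseases disagree on some test. Find a decision tree in which different diseases reach different leaves, minimizing the expected total cost of the tests on the path of $i^*$.
\end{definition}

\begin{definition}[Adaptive TSP and Repairman]
We are given a metric $(V,d)$ on $n$ vertices, a root $r\in V$, and distinct sets $S_1,\dots,S_m\subseteq V$. The tests are the vertices: visiting $v$ reveals whether $v\in S_{i^*}$. A decision tree is feasible if its root is labeled $r$ and, for each $i$, the path of $i$ visits all of $S_i$. Adaptive TSP minimizes the expected length of the path of $i^*$, including the return to $r$. The repairman problem minimizes the expected sum of the arrival times at the vertices of $S_{i^*}$.
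\end{definition}

\paragraph{Progress.}
The \emph{candidates} at a node are the scenarios that pass through it. For a set $M$ of scenarios with $p(M)>0$, a scenario $i\in M$ and a set $Q$ of tests, let
\[
f_M(Q,i)=\frac{|\{k\in M:\ k\text{ disagrees with }i\text{ on some test in }Q\}|}{|M|},
\qquad
f_M(Q)=\E\big[f_M(Q,i^*)\mid i^*\in M\big].
\]
We drop the braces when $Q$ is a single test. If the candidate sets along a run are $M_0\supseteq M_1\supseteq\cdots$, then, since $1-x\le\ln(1/x)$, the fractions eliminated satisfy
\begin{equation}\label{eq:total}
\sum_s\Big(1-\frac{|M_{s+1}|}{|M_s|}\Big)\ \le\ \sum_s\ln\frac{|M_s|}{|M_{s+1}|}\ \le\ \ln m .
\end{equation}

\section{Bounding the Cost by the Highest Price}\label{sec:price}

Consider a strategy whose possible steps are the nodes of a finite rooted tree. Its \emph{run} on a random input $\omega$ is a path down from the root. Step $u$ costs $c_u\ge0$ and makes progress $g_u(\omega)\ge0$. We also write $u$ for the event that the run includes $u$, and we ignore steps of probability zero. We assume that $\E[g_u\mid u]>0$, and define the \emph{price} of $u$ to be $\pi_u=c_u/\E[g_u\mid u]$.

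\begin{lemma}\label{lem:price}
Let $C=C(\omega)\ge0$ be a random variable, and let $L,\beta>0$. Suppose that
\begin{itemize}
\item[(a)] every run makes total progress at most $L$, and
\item[(b)] for every step $u$ and every $t\ge0$, if $\Pr[C\le t\mid u]\ge\frac12$ then $\pi_u\le\beta t$.
\end{itemize}
Then the expected cost of the strategy is at most $2\beta L\cdot\E[C]$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the highest price on the run. By (a), the expected cost is
\[
\sum_u\Pr[u]\,\pi_u\,\E[g_u\mid u]\ =\ \E\Big[\sum_{u\text{ on the run}}\pi_u\,g_u\Big]\ \le\ L\cdot\E[\Pi].
\]
Fix $t\ge0$, and let $F$ be the set of steps at which the price exceeds $\beta t$ for the first time. The events $u\in F$ are disjoint, and their union is the event $\Pi>\beta t$. By (b), each of them has $\Pr[C>t\mid u]>\frac12$. Hence
\[
\Pr[\Pi>\beta t]\ =\ \sum_{u\in F}\Pr[u]\ \le\ 2\sum_{u\in F}\Pr[u\text{ and }C>t]\ \le\ 2\Pr[C>t].
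\]
Integrating over $t\ge0$ gives $\E[\Pi]\le2\beta\,\E[C]$.
\end{proof}

\section{Optimal Decision Tree Problem}\label{sec:odt}

\subsection{The Greedy Algorithm}\label{subsec:greedy}

A test \emph{splits} $M$ if two diseases in $M$ disagree on it. When $p(M)>0$, this holds exactly when $f_M(j)>0$.

\begin{algorithm}[h]
\caption{Greedy decision tree}\label{alg:greedy}
\begin{algorithmic}[1]
\STATE $M\gets[m]$.
\WHILE{$|M|\ge2$}
\STATE Among the tests that split $M$, perform a test $j$ minimizing $c_j/f_M(j)$.\\ (If $p(M)=0$, any of them will do.)
\STATE Remove from $M$ the diseases that disagree with the outcome.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

Every test performed splits its candidate set. So the tree has at most $m-1$ internal nodes and is built in polynomial time.

\paragraph{Analysis.}
Fix an optimal tree $T^*$, and let $C_i$ be the cost of the path of $i$ in it. Put $C=C_{i^*}$, so that $\E[C]=\opt$.

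\begin{claim}\label{cl:path}
Let $|M|\ge2$ and $t\ge0$. There is a set $Q$ of tests, of total cost at most $t$, such that $f_M(Q,i)\ge\frac12$ for every $i\in M$ with $C_i\le t$.
\end{claim}

\begin{proof}
Call a node of $T^*$ \emph{heavy} if more than half of the diseases in $M$ pass through it. The heavy nodes form a path from the root, and no leaf is heavy. Let $Q$ consist of the tests on the longest prefix of this path that costs at most $t$.

If $C_i\le t$, then this prefix contains all the heavy nodes on the path of $i$. So any disease that agrees with $i$ on $Q$ follows $i$ to its first node that is not heavy. At most half of $M$ reaches that node.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odt}]
Apply Lemma~\ref{lem:price} with $\omega=i^*$, where performing test $j$ at candidate set $M$ makes progress $f_M(j,i^*)$. By~\eqref{eq:total}, condition (a) holds with $L=\ln m$.

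For (b), take a step with candidate set $M$ and price $\pi$, and suppose that $\Pr[C\le t\mid i^*\in M]\ge\frac12$. Then the set $Q$ of Claim~\ref{cl:path} has $f_M(Q)\ge\frac14$. The greedy choice ensures that $\pi f_M(j)\le c_j$ for every test $j$. By the union bound,
\[
\frac\pi4\ \le\ \pi f_M(Q)\ \le\ \sum_{j\in Q}\pi f_M(j)\ \le\ \sum_{j\in Q}c_j\ \le\ t .
\]
So (b) holds with $\beta=4$, and the expected cost is at most $8\ln m\cdot\opt$.
\end{proof}

\subsection{A Better Constant}\label{subsec:const}

Suppose that under disease $i$, test $j$ eliminates $a$ members of $M$ and leaves $b=|M|-a$. Let its progress now be $g_M(j,i)=\min\{1,a/b\}$, and use $\E[g_M(j,i^*)\mid i^*\in M]$ in place of $f_M(j)$ in Algorithm~\ref{alg:greedy}.

\begin{theorem}\label{thm:const}
The modified algorithm is a $4\log_2m$-approximation.
\end{theorem}

\begin{proof}
We have $\min\{1,a/b\}\le\log_2(1+a/b)=\log_2(|M|/b)$. These terms telescope along a run, so condition (a) of Lemma~\ref{lem:price} holds with $L=\log_2m$.

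For (b), fix $M$ and $t$. Call an outcome of a test \emph{common} if more than half of $M$ gives that outcome. Walk down from the root of $T^*$ along common outcomes for as long as possible. Let $Q$ consist of the tests on the longest prefix of this walk that costs at most $t$. We claim that $\sum_{j\in Q}g_M(j,i)\ge1$ for each $i\in M$ with $C_i\le t$.
\begin{itemize}
\item Suppose that some outcome on the path of $i$ is not common. The first test with such an outcome is in $Q$. It has $a\ge b$, so it makes progress $1$.
\item Otherwise $Q$ contains all tests on the path of $i$, and together they eliminate the other $|M|-1$ candidates. A test that eliminates $a\ge1$ candidates has $a,b\le|M|-1$, so its progress is at least $a/(|M|-1)$. These amounts add up to at least $1$.
\end{itemize}
If $\Pr[C\le t\mid i^*\in M]\ge\frac12$, the expected progress of the tests in $Q$ therefore sums to at least $\frac12$. Their costs sum to at most $t$, so one of them has price at most $2t$. Thus (b) holds with $\beta=2$.
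\end{proof}

\section{Adaptive Traveling Salesman Problem}\label{sec:tsp}

An \emph{$r$-tour} $\tau$ is a closed walk from $r$, and $d(\tau)$ is its length. We treat a whole tour as one step, and identify it with its set of vertices when writing $f_M(\tau,i)$. Finding a tour of low price is the following deterministic problem. Given \emph{groups} $X_k\subseteq V$ with weights $w_k\ge0$, let $w(\tau)$ be the total weight of the groups that $\tau$ meets.

\begin{theorem}[Minimum-ratio group Steiner tour]\label{thm:gst}
If some nonempty group has positive weight, then one can find in polynomial time an $r$-tour $\tau$ with $w(\tau)>0$ whose ratio $d(\tau)/w(\tau)$ is within a factor $\alpha=O(\log^2n)$ of the minimum.
\end{theorem}

This is essentially known~\cite{GKR00,CCGG98,FRT04}, and Appendix~\ref{app:gst} gives a proof. A tour distinguishes $i$ from $k$ exactly when it meets the symmetric difference $S_i\triangle S_k$. So $f_M(\tau)=w(\tau)$ if each ordered pair $i,k\in M$ contributes the group $S_i\triangle S_k$ with weight $p_i/(p(M)\,|M|)$.

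\paragraph{Algorithm.}
Start with $M=[m]$. While $|M|\ge2$, use Theorem~\ref{thm:gst} to find an $r$-tour that approximately minimizes $d(\tau)/f_M(\tau)$, traverse it, and update $M$. Once $M=\{i\}$, traverse a $2$-approximate TSP tour of $S_i\cup\{r\}$, obtained by doubling a minimum spanning tree. If $p(M)=0$ at any point, finish by visiting all of $V$. Each tour in the loop splits $M$, so the running time is polynomial.

\paragraph{Analysis.}
We restate Claim~\ref{cl:path} for tours, in a form that also serves in Section~\ref{sec:trp}. The \emph{time} of an internal node is the distance traveled on reaching its vertex. A leaf has the same time as its parent.

\begin{claim}\label{cl:tour}
Let $T^*$ be a decision tree whose root is labeled $r$, let $M\ne\emptyset$, and let $t\ge0$. Call a node heavy if more than half of $M$ passes through it. There is an $r$-tour $\sigma$ of length at most $2t$ such that, for every $i\in M$ and every node $z$ of time at most $t$ on the path of $i$:
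\begin{itemize}
\item[(i)] if $z$ is a heavy internal node, then $\sigma$ visits its vertex;
\item[(ii)] if $z$ is not heavy, then $f_M(\sigma,i)\ge\frac12$.
\end{itemize}
\end{claim}

\begin{proof}
The heavy nodes form a path from the root. Let $\sigma$ follow this path through all its internal nodes of time at most $t$, and then return to $r$. Its length is at most $2t$, and (i) holds. In case (ii), the heavy nodes on the path of $i$ precede $z$, so $\sigma$ visits their vertices. Any scenario that agrees with $i$ on $\sigma$ therefore follows $i$ to its first node that is not heavy. At most half of $M$ reaches that node.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tsp}]
Let $T^*$ be optimal, and let $C$ be the length of its tour under $i^*$. Different scenarios $i,k$ reach different leaves of $T^*$: a common path would visit a vertex of $S_i\triangle S_k$, where they disagree. So no leaf is heavy when $|M|\ge2$.

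Apply Lemma~\ref{lem:price} to the tours in the loop, with progress $f_M(\tau,i^*)$. By~\eqref{eq:total}, (a) holds with $L=\ln m$. Suppose that $\Pr[C\le t\mid i^*\in M]\ge\frac12$. Claim~\ref{cl:tour}(ii), applied at the leaves, gives a tour $\sigma$ with $d(\sigma)\le2t$ and $f_M(\sigma)\ge\frac14$. So the tour we choose has price at most $8\alpha t$, and (b) holds with $\beta=8\alpha$. The loop thus has expected length at most $16\alpha\ln m\cdot\opt$. The final tour has length at most $2C$, since $T^*$ also tours $S_{i^*}\cup\{r\}$.
\end{proof}

\section{Adaptive Traveling Repairman}\label{sec:trp}

Here we apply Lemma~\ref{lem:price} to a random request. A \emph{request} is a pair $(i,v)$ with $v\in S_i$. Let $Z=\sum_ip_i|S_i|$. We may assume that $Z>0$, since otherwise every feasible tree is optimal. Draw $\omega=(i,v)$ with probability $p_i/Z$. The objective value of any tree is then $Z$ times the expected arrival time at $v$ under scenario $i$.

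\paragraph{Algorithm.}
Maintain the candidate set $M$ and the set $U$ of vertices visited by earlier tours. A request $(i,v)$ is \emph{pending} if $i\in M$ and $v\notin U$. The progress of a tour $\tau$ on a pending request is
\[
g(\tau,i,v)\ =\ \one[v\in\tau]+f_M(\tau,i).
\]
Its expectation, conditioned on $\omega$ being pending, is a weighted coverage of the groups $\{v\}$ and $S_i\triangle S_k$. While the pending requests have positive probability, use Theorem~\ref{thm:gst} to find an $r$-tour of approximately lowest price, traverse it, and update $M$ and $U$. Then visit the remaining vertices in any order. Each tour in the loop splits $M$ or enlarges $U$, so the running time is polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:trp}]
Let the run on $(i,v)$ consist of the tours made under scenario $i$, up to and including the first that visits $v$. Its cost is at least the arrival time at $v$. A step belongs to the run on $\omega$ exactly when $\omega$ is pending at that step. By~\eqref{eq:total}, (a) holds with $L=1+\ln m$.

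Let $T^*$ be optimal, and let $C(i,v)$ be its arrival time at $v$ under $i$, so that $\opt=Z\cdot\E[C]$. Fix a step and $t\ge0$, and take $\sigma$ from Claim~\ref{cl:tour}. For a pending request with $C(i,v)\le t$, apply the claim to the node where the path of $i$ first visits $v$. Either $v\in\sigma$ or $f_M(\sigma,i)\ge\frac12$, so $g(\sigma,i,v)\ge\frac12$. If such requests have conditional probability at least $\frac12$, then $\sigma$ has price at most $8t$. Hence (b) holds with $\beta=8\alpha$, and the objective value is at most $16\alpha(1+\ln m)\cdot\opt$.
\end{proof}

\section{Concluding Remarks}

All three theorems come from Lemma~\ref{lem:price} and one path in the optimal tree. The logarithm in $m$ arises only from counting candidates in~\eqref{eq:total}, which is why the sizes of the costs and probabilities play no role. We do not know whether the leading constant in Theorem~\ref{thm:const} can be reduced to give the set cover ratio $(1+o(1))\ln m$.

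\appendix

\section{Minimum-Ratio Group Steiner Tours}\label{app:gst}

We prove Theorem~\ref{thm:gst}, which is needed only for the routing problems. We claim no novelty here. The rounding is that of~\cite{GKR00}, which was first derandomized in~\cite{CCGG98}, and we analyze it by the standard second moment method. We use one published result.

\begin{theorem}[\cite{FRT04}, derandomized as in \cite{CCGGP98}]\label{thm:frt}
Given an $n$-point metric $(V,d)$, one can compute in deterministic polynomial time a distribution on polynomially many edge-weighted trees $T$, each containing $V$ among its nodes, with the following property. For all $u,v\in V$, we have $d_T(u,v)\ge d(u,v)$ in every tree, and $\E[d_T(u,v)]\le O(\log n)\,d(u,v)$.
\end{theorem}

\paragraph{Reduction to trees.}
Merge vertices at distance zero. If a group of positive weight contains $r$, the trivial tour is optimal, so assume otherwise. For a subtree $A$, let $\ell(A)$ be its length and $w(A)$ the weight of the groups it meets. In some tree of Theorem~\ref{thm:frt}, the vertices of the optimal tour $\tau^*$ span a subtree of length $O(\log n)\,d(\tau^*)$. Conversely, a depth-first traversal turns any subtree $A\ni r$ into an $r$-tour of weight $w(A)$ and length at most $2\ell(A)$. So it suffices to minimize $\ell(A)/w(A)$ within a factor $O(\log n)$ on each tree.

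\paragraph{Linear program.}
Root the tree at $r$. Let $z'$ be the parent of a node $z$, let $\ell_z$ be the length of the edge $zz'$, and let $T_z$ be the subtree rooted at $z$. Over $x,y\ge0$, minimize $\sum_{z\ne r}\ell_zx_z$ subject to
\[
\sum_kw_k\sum_{u\in X_k}y_{ku}=1,\qquad
\sum_{u\in X_k\cap T_z}y_{ku}\le x_z\quad\forall k,z,\qquad
x_z\le x_{z'}\quad\forall z\ne r .
\]
A subtree $A\ni r$ with $w(A)>0$ gives a solution of value $\ell(A)/w(A)$: put $1/w(A)$ on $x_z$ for $z\in A$, and on one $y_{ku}$ with $u\in A$ for each group that $A$ meets. So the optimum $\rho$ is at most the best ratio. Also $\rho>0$, since every group of positive weight is at positive distance from $r$.

Rescale an optimal solution so that $x_r=1$, and delete the nodes with $x_z=0$. Put $Y_k=\sum_uy_{ku}$ and $W=\sum_kw_kY_k>0$. Then $\sum_z\ell_zx_z=\rho W$.

\paragraph{Rounding.}
Keep each edge $zz'$ independently with probability $x_z/x_{z'}$, and let $A$ be the component of $r$. Then $\Pr[z\in A]=x_z$, so $\E[\ell(A)]=\rho W$. Moreover $\Pr[u,v\in A]=x_ux_v/x_{u\wedge v}$, where $u\wedge v$ is the lowest common ancestor. The variable $N_k=\sum_{u\in X_k\cap A}y_{ku}/x_u$ therefore has
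\[
\E[N_k]=Y_k,\qquad \E[N_k^2]=\sum_{u\in X_k}y_{ku}\sum_{v\in X_k}\frac{y_{kv}}{x_{u\wedge v}} .
\]
Fix $u$ with $y_{ku}>0$, and let $u=z_0,z_1,\dots,z_h=r$ be its path to the root. Put $F_s=\sum_{v\in X_k\cap T_{z_s}}y_{kv}$. Then $F_s\le x_{z_s}$, $F_0\ge y_{ku}$ and $F_h=Y_k$. So the inner sum is at most
\[
1+\sum_{s=1}^h\frac{F_s-F_{s-1}}{F_s}\ \le\ 1+\ln\frac{Y_k}{y_{ku}} .
\]
A distribution on at most $n$ points has entropy at most $\ln n$. Hence $\E[N_k^2]\le KY_k$, where $K=\lceil1+\ln n\rceil$.

Let $\Psi_k=1-(1-N_k/K)^2$. This is at most $1$, it is $0$ when $A$ misses $X_k$, and $\E[\Psi_k]\ge2Y_k/K-Y_k/K=Y_k/K$. It follows that
\[
D\ =\ 2\rho K\sum_kw_k\Psi_k-\ell(A)
\qquad\text{satisfies}\qquad
D\le2\rho K\,w(A)-\ell(A)\quad\text{and}\quad\E[D]\ge\rho W>0 .
\]
The variable $D$ is a linear combination of polynomially many products of the edge indicators, so its conditional expectations can be computed in polynomial time. Fix the edges one at a time without lowering the expectation. This produces a subtree with $D>0$, and therefore with $w(A)>0$ and $\ell(A)/w(A)<2K\rho$. \qed

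\end{document}
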